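\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}

\begin{document}

\title{The Pettis integral property and ranges of Pettis integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space has \emph{the Pettis integral property} if every scalarly bounded and scalarly measurable function with values in it is Pettis integrable. We settle the problem of whether this property forces all Pettis integrals to have relatively norm compact range: it does so if and only if Lebesgue measure extends to a measure on all subsets of $[0,1]$. If there is no such extension, the range may even be non-separable. If there is no weakly inaccessible cardinal $\le\frakc$, this can happen in a space with the Mazur property. We also construct in ZFC a compact space $K$ such that $C(K)$ has the Mazur property but not the Gelfand--Phillips property.
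\end{abstract}

\maketitle

\section{Introduction}

A Banach space $E$ has \emph{the Pettis integral property} (in short, \emph{the PIP}) if, for every probability space $(\Omega,\Sigma,P)$, every scalarly bounded and scalarly measurable function $f\colon\Omega\to E$ is Pettis integrable. \emph{The range} of the Pettis integral of $f$ is the set $\{\int_Bf\,dP\colon B\in\Sigma\}$.

This range is relatively norm compact if $P$ is perfect (Stegall, see \cite{FT}) or if $E$ contains no copy of $\ell_1(\omega_1)$ (Talagrand, see \cite{Ta}). On the other hand, Fremlin and Talagrand \cite{FT} found Pettis integrals in spaces $\ell_\infty(I)$ with non-compact and even non-separable range, and they showed that these spaces fail the PIP. This leads to the following problem: \emph{if $E$ has the PIP, must every $E$-valued Pettis integral have relatively norm compact, or at least separable, range?} We refer to \cite{Ta}, \cite{Pl93}, \cite{Mu}, \cite{BP} and \cite{Ro} for the problem and its background. To our knowledge it has remained open.

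Each side of the problem has a standard sufficient condition in terms of weak* convergent sequences.

\begin{definition}
A Banach space $E$ has \emph{the Mazur property} if every weak* sequentially continuous $\varphi\in E^{**}$ belongs to $E$. A bounded set $A\sub E$ is \emph{limited} if every weak* null sequence in $E^*$ tends to $0$ uniformly on $A$. The space $E$ has \emph{the Gelfand--Phillips property} if all its limited subsets are relatively norm compact.
\end{definition}

The Mazur property implies the PIP (Edgar \cite{Ed}). The range of a Pettis integral is always limited, so the Gelfand--Phillips property makes it relatively norm compact. Borodulin-Nadzieja and Plebanek \cite{BP} studied the related question of whether the Mazur property implies the Gelfand--Phillips property, and proposed to build a counterexample of the form $C(K)$ by means of asymptotic densities. This approach gives examples under additional set-theoretic assumptions, see \cite{BP} and \cite{BF}.

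Our main result shows that the first problem is equivalent to the classical measure problem.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item Lebesgue measure has no $\sigma$-additive extension to all subsets of $[0,1]$;
\item some Banach space with the PIP admits a Pettis integral with non-separable range;
\item some Banach space with the PIP admits a Pettis integral whose range is not relatively norm compact.
\end{enumerate}
\end{theorem}

Condition (1) follows from the Continuum Hypothesis and from Martin's axiom. By Solovay \cite{So}, its negation is equiconsistent with a measurable cardinal. Under a slightly stronger assumption than (1), the counterexample can be improved.

\begin{theorem}\label{thm:mazur}
Assume that there is no weakly inaccessible cardinal $\le\frakc$. Then some Banach space with the Mazur property admits a Pettis integral with non-separable range.
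\end{theorem}

By Theorem \ref{thm:main}, the assumption cannot simply be dropped, provided that measurable cardinals are consistent. The second question, however, has a negative answer in ZFC.

\begin{theorem}\label{thm:ck}
There is a totally disconnected compact space $K$ such that $C(K)$ has the Mazur property but does not have the Gelfand--Phillips property.
\end{theorem}

The constructions have a parallel in an idea of K\k{a}kol, Sobota and Zdomskyy \cite[Section 5]{KSZ}, who in turn follow an unpublished note of Plebanek. They collapse a closed set to a point so that each clopen set missing this point has asymptotically zero relative measure in a given sequence of sets. The normalized restrictions of the measure then converge weak*, although the space carries no normalized weak* null sequence of finitely supported measures. Thus one can keep the weak* null sequences made of averages while excluding those made of atoms.

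We carry out a separation of this kind in spaces containing $c_0(I)$. Averages of coordinate functionals will converge, either weak* or almost everywhere along a given function, and this gives the Mazur property or the PIP, respectively. Weak* null sequences with a large atom will not exist, and this makes the unit vectors limited. For Theorem \ref{thm:ck} we force the averages to converge at every node of a base tree. For Theorems \ref{thm:main} and \ref{thm:mazur} we lift the function of Fremlin and Talagrand to a suitable extension of $c_0(\omega_1)$.

\section{Preliminaries and notation}

Banach spaces are real and compact spaces are Hausdorff. For a compact space $L$, we write $M(L)=C(L)^*$ for the space of Radon measures and $P(L)$ for the set of Radon probabilities. The unit vectors of $c_0(I)$ are denoted by $e_i$. If $Y$ is a closed subspace of $E$, we identify its annihilator $Y^\perp$ with $(E/Y)^*$. Separable spaces have the Mazur property.

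A function $f\colon\Omega\to E$ is \emph{scalarly measurable} if each $x^*f$, $x^*\in E^*$, is measurable. It is \emph{scalarly bounded} if there is $M$ such that, for each $x^*$, we have $|x^*f|\le M\|x^*\|$ a.e. It is \emph{Pettis integrable} if each $x^*f$ is integrable and each functional $x^*\mapsto\int_Bx^*f\,dP$, $B\in\Sigma$, belongs to $E$. In that case the operator $E^*\to L_1(P)$, $x^*\mapsto x^*f$, is weak*-to-weak continuous.

A set $D$ is \emph{measure-free} if there is no $\sigma$-additive probability on $\wp(D)$ vanishing on points. We use the following theorems of Ulam (see \cite[\S438, \S543]{Fr} and \cite[Chapter 10]{Je}).
\begin{itemize}
\item The cardinal $\omega_1$ is measure-free.
\item Condition (1) of Theorem \ref{thm:main} holds if and only if $\frakc$ is measure-free, and then $2^{\frakc}$ is measure-free, too.
\item If there is no weakly inaccessible cardinal $\le\frakc$, then for every proper $\sigma$-ideal on a set of size $\frakc$ containing all singletons there are uncountably many disjoint sets outside the ideal. In particular, $\frakc$ is then measure-free.
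\end{itemize}

Let $\nonN$ be the least size of a set of reals which is not Lebesgue null, and let $\frakh$ be the distributivity number. Recall that $\omega_1\le\frakh\le\nonN\le\frakc$ (see \cite{Bl}). The next fact is well known, and we include its short proof.

\begin{lemma}\label{lem:non}
Every set of size at most $\nonN$ is measure-free.
\end{lemma}

\begin{proof}
Otherwise, let $\kappa\le\nonN$ be the least cardinal which is not measure-free, as witnessed by $\nu$. Sets of size $<\kappa$ are $\nu$-null. As $\kappa\le\frakc$, the measure $\nu$ is atomless, so some $h\colon\kappa\to[0,1]$ carries $\nu$ to Lebesgue measure on the Borel sets.

For $\alpha<\kappa$ choose a null $G_\delta$-set $N_\alpha\supseteq h[\alpha]$. Writing open sets as unions of rational intervals, we see that $\{(\alpha,y)\colon y\in N_\alpha\}$ is product measurable. By Fubini's theorem, the Borel set of those $y$ for which $\nu\{\alpha\colon y\in N_\alpha\}=0$ has measure $1$. Hence it contains some $h(\beta)$. But $h(\beta)\in N_\alpha$ for all $\alpha>\beta$, a contradiction.
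\end{proof}

We will need two deeper results.

\begin{theorem}[Fremlin--Talagrand \cite{FT}; see also {\cite[\S464]{Fr}}]\label{thm:FT}
For every set $I$, the usual product measure on $\wp(I)$ extends to a probability measure with respect to which $a\mapsto\theta(\chi_a)$ is almost everywhere constant for every $\theta\in\ell_\infty(I)^*$ vanishing on $c_0(I)$.
\end{theorem}

\begin{theorem}[see {\cite[543B, 544B, 544C]{Fr}}]\label{thm:rvm}
If $\frakc$ is not measure-free, then there are an uncountable cardinal $\kappa\le\frakc$ and a $\sigma$-additive probability $\nu$ on $\wp(\kappa)$, vanishing on all sets of size $<\kappa$, such that for every compact space $L$ and every $\tau\in P(L)$:
\begin{enumerate}
\item[(a)] if $F_\alpha\sub L$, $\alpha<\kappa$, are closed sets of positive measure, then $\nu\{\alpha\colon y\in F_\alpha\}>0$ for some $y\in L$;
\item[(b)] $L$ is not the union of fewer than $\kappa$ many $\tau$-null sets.
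\end{enumerate}
\end{theorem}

Here $\kappa$ is an atomlessly measurable cardinal and $\nu$ is a normal measure on it. Part (a) is a special case of Kunen's Fubini-type inequality, and (b) is a consequence of the Gitik--Shelah theorem \cite{GS}.

\section{The Mazur property and averages of functionals}

\subsection{Extensions of $c_0(I)$}

The following lemma explains the role of averages in all our examples.

\begin{lemma}\label{lem:ext}
Let $Y=c_0(I)$ be a closed subspace of $E$ such that $E/Y$ has the Mazur property.
\begin{enumerate}
\item[(a)] The space $E$ has the PIP.
\item[(b)] Suppose that for every countably infinite $X\sub I$ there is a weak* null sequence in $E^*$ whose restrictions to $Y$ are probability vectors supported by $X$. Then $E$ has the Mazur property.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in E^{**}$ be weak* sequentially continuous. Its restriction to $Y^\perp$ is given by an element of $E/Y$. So there is $x_0\in E$ such that $\psi=\varphi-x_0$ vanishes on $Y^\perp$. Thus, for some $b\in\ell_\infty(I)$,
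\[\psi(x^*)=\sum_{i\in I}b_i\,x^*(e_i)\qquad(x^*\in E^*).\]
If $b\in c_0(I)$, then $\varphi\in E$. Suppose that $b\notin c_0(I)$. Changing the sign of $\varphi$ if necessary, we find $\eps>0$ and a countably infinite set $X=\{i_n\colon n\in\omega\}$ on which $b\ge\eps$.

In case (b), we have $\psi\ge\eps$ along a weak* null sequence. This is impossible.

In case (a), it suffices to consider $\varphi(x^*)=\int_Bx^*f\,dP$, where $f$ is scalarly bounded and scalarly measurable. Such a $\varphi$ is weak* sequentially continuous by dominated convergence. Let $x_n^*$ be a norm-one extension to $E$ of the $i_n$-th coordinate functional. The functions $x_n^*f$ are bounded in $L_2(P)$. By weak compactness and Mazur's lemma, there are $v_k^*\in\operatorname{conv}\{x_n^*\colon n\ge k\}$ such that $v_k^*f$ converges a.e. and $v_k^*(x_0)$ converges.

Let $v^*$ be a weak* cluster point of the sequence $(v_k^*)$. Then $v^*\in Y^\perp$, $v^*f=\lim_kv_k^*f$ a.e., and $v^*(x_0)=\lim_kv_k^*(x_0)$. Hence $0=\psi(v^*)=\lim_k\psi(v_k^*)\ge\eps$, a contradiction.
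\end{proof}

\subsection{Unconditional decompositions}

The next lemma extends Edgar's argument \cite{Ed} for the spaces $\ell_1(\Gamma)$.

\begin{lemma}\label{lem:dec}
Let $\Lambda$ be measure-free and let $Z$ be the closure of the algebraic direct sum of its closed subspaces $Z_\lambda$, $\lambda\in\Lambda$. Assume that for each $A\sub\Lambda$ the natural projection $P_A$ onto the summands indexed by $A$ has norm at most $1$. If every $Z_\lambda$ has the Mazur property, then so does $Z$. In particular, $\ell_1(\Lambda)$ has the Mazur property.
\end{lemma}

\begin{proof}
Let $\varphi\in Z^{**}$ be weak* sequentially continuous. If each $\lambda$ belongs to only finitely many sets $A_n$, then $P_{A_n}z\to0$ for every $z\in Z$. Consequently,
\[\varphi(P_{A_n}^*z_n^*)\to0\quad\text{for every bounded sequence }(z_n^*).\tag{$*$}\]
In particular, for fixed $z^*$ the function $A\mapsto\varphi(P_A^*z^*)$ is a bounded $\sigma$-additive measure on $\wp(\Lambda)$. As $\Lambda$ is measure-free, this measure is the sum of its point masses.

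By the Mazur property of $Z_\lambda$, there is $z_\lambda\in Z_\lambda$ with $\varphi(P_{\{\lambda\}}^*z^*)=z^*(z_\lambda)$ for all $z^*$. So $\varphi(z^*)=\sum_\lambda z^*(z_\lambda)$. By ($*$), we have $\|\sum_{\lambda\in A_n}z_\lambda\|\to0$ for every sequence of disjoint finite sets $A_n$. Hence $\sum_\lambda z_\lambda$ converges unconditionally in norm, and its sum is $\varphi$.
\end{proof}

\subsection{Hereditary compact spaces}

We identify $\wp(\Gamma)$ with the cube $2^\Gamma$. A set $L\sub\wp(\Gamma)$ is \emph{hereditary} if it is closed under taking subsets. For $\mu\in M(L)$ put
\[S(\mu)=\big\{\gamma\in\Gamma\colon|\mu|(\{x\in L\colon\gamma\in x\})>0\big\}.\]
Since $\mu$ is Radon, it is concentrated on the subsets of $S(\mu)$. The Mazur property of $C(L)$ for Cantor cubes and dyadic spaces $L$ was studied by Plebanek \cite{Pl91}. We need the following version.

\begin{proposition}\label{prop:her}
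Let $L\sub\wp(\Gamma)$ be non-empty, closed and hereditary. If $S(\mu)$ is measure-free for every $\mu\in P(L)$, then $C(L)$ has the Mazur property.
\end{proposition}

\begin{proof}
Let $\varphi$ be a weak* sequentially continuous functional on $M(L)$. For $H\sub\Gamma$, let $r_H\colon L\to L$ be the retraction $x\mapsto x\sm H$. We use the same symbol for its action on measures. Put
\[m(H)=\sup\{|\varphi(\mu-r_H\mu)|\colon\mu\in P(L)\}.\]
Since $r_{H\cup H'}=r_{H'}r_H$, the function $m$ is subadditive. If $H_n\uparrow H$, then $r_{H_n}\mu\to r_H\mu$ weak*, so $m(H)\le\liminf_nm(H_n)$.

We claim that for every $\eps>0$ there is $\delta>0$ with the following property:
\begin{enumerate}
\item[($\dagger$)] whenever $m(H_1),\dots,m(H_k)>\eps$, some $\gamma$ belongs to $H_j$ for at least $\delta k$ indices $j$.
\end{enumerate}
Otherwise, for each $n\ge1$ there are sets $H_{n,j}$, $j\le k_n$, with $m(H_{n,j})>\eps$, such that each $\gamma$ belongs to at most $k_n/n$ of them. Choose $\mu_{n,j}\in P(L)$ and signs so that the average
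\[\sigma_n=\frac1{k_n}\sum_{j=1}^{k_n}\pm\big(\mu_{n,j}-r_{H_{n,j}}\mu_{n,j}\big)\]
satisfies $\varphi(\sigma_n)>\eps$. If $u\in C(L)$ depends on $d$ coordinates, then $|\sigma_n(u)|\le2d\|u\|/n$. Such functions are dense and $\|\sigma_n\|\le2$, so $(\sigma_n)$ is weak* null. This contradiction proves the claim.

Applying ($\dagger$) to singletons, we see that $A=\{\gamma\colon m(\{\gamma\})>0\}$ is countable. Moreover, $m(C)=0$ for every countable $C\sub\Gamma\sm A$.

We show that $\varphi(\mu)=\varphi(r_{\Gamma\sm A}\mu)$ for every $\mu\in P(L)$. Suppose that this fails for $\mu$, and put $D=S(\mu)\sm A$. As $r_{\Gamma\sm A}\mu=r_D\mu$, we have $m(D)>\eps$ for some $\eps>0$. Let $\mathcal C=\{H\sub D\colon m(H)>\eps\}$. By ($\dagger$) and Kelley's theorem on intersection numbers \cite{Ke}, there is a finitely additive probability $\rho$ on $\wp(D)$ with $\rho\ge\delta$ on $\mathcal C$. Its $\sigma$-additive part,
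\[\rho_\sigma(H)=\inf\{\lim\nolimits_n\rho(H_n)\colon H_n\uparrow H\},\]
also satisfies $\rho_\sigma\ge\delta$ on $\mathcal C$, because $H_n\uparrow H\in\mathcal C$ implies that $H_n\in\mathcal C$ for large $n$. Let $C$ be the countable set of points of positive $\rho_\sigma$-measure. Then $m(C)=0$, so $D\sm C\in\mathcal C$ and $\rho_\sigma(D\sm C)\ge\delta$. This is impossible, since $D$ is measure-free.

Finally, $L_A=L\cap\wp(A)$ is metrizable, so the restriction of $\varphi$ to $M(L_A)$ is given by some $u\in C(L_A)$. Therefore $\varphi=u\circ r_{\Gamma\sm A}\in C(L)$.
\end{proof}

\section{The Mazur property vs. the Gelfand--Phillips property}

Let $A,B\sub\omega$ be infinite. We write $B\ll A$ if $B\sub^*A$ and $|B\cap n|/|A\cap n|\to0$. Note that $B\ll C\sub^*A$ implies $B\ll A$. Every infinite subset of $A$ contains an infinite set $B\ll A$.

\begin{lemma}\label{lem:tree}
There is a family $T$ of infinite subsets of $\omega$ such that:
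\begin{enumerate}
\item $T$ is the union of $\frakh$ almost disjoint families;
\item if $A,B\in T$ are distinct and $A\cap B$ is infinite, then $A\ll B$ or $B\ll A$;
\item every infinite $X\sub\omega$ almost contains uncountably many pairwise almost disjoint members of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Balcar, Pelant and Simon \cite{BPS}, there are maximal almost disjoint families $\mathcal A_\xi$, $\xi<\frakh$, such that every infinite set almost contains a member of their union. Moreover, any fewer than $\frakh$ maximal almost disjoint families have a common refinement.

We define maximal almost disjoint families $\mathcal B_\xi$, $\xi<\frakh$, by recursion. Take a common refinement $\mathcal C$ of $\mathcal A_\xi$ and all $\mathcal B_\eta$, $\eta<\xi$. Replace each $C\in\mathcal C$ by a maximal almost disjoint family of infinite subsets $B\ll C$ of $C$, and call the result $\mathcal B_\xi$.

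The family $T=\bigcup_\xi\mathcal B_\xi$ satisfies (1) and (2). Each member of $\mathcal A_\xi$ almost contains a member of $\mathcal B_\xi$, so every infinite set almost contains a member of $T$. Applying this to each member of an uncountable almost disjoint family of subsets of $X$, we get (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ck}]
Let $T$ be as in Lemma \ref{lem:tree}. Put
\[L=\{x\sub T\colon A\cap B\text{ is infinite for all }A,B\in x\}.\]
This is a closed hereditary subset of $\wp(T)$. For $n\in\omega$ let $x_n=\{A\in T\colon n\in A\}$, and define
\[K=\{(x_n,n)\colon n\in\omega\}\cup(L\times\{\omega\})\sub\wp(T)\times(\omega+1).\]
Every cluster point of the sequence $(x_n)$ lies in $L$, so $K$ is compact. We write $K=\omega\cup L$, where the points of $\omega$ are isolated. For $A\in T$ the set
\[\widehat A=A\cup\{x\in L\colon A\in x\}\]
is clopen. These sets and the singletons $\{n\}$ separate the points of $K$. If $A\cap B$ is finite, then $\widehat A\cap\widehat B\cap L=\emptyset$. Hence:
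\begin{enumerate}
\item[($\ddagger$)] for every $\mu\in M(L)$, each almost disjoint subfamily of $T$ has only countably many members in $S(\mu)$.
\end{enumerate}

\emph{The Mazur property.} By ($\ddagger$) and Lemma \ref{lem:tree}(1), we have $|S(\mu)|\le\frakh$ for every $\mu\in P(L)$. By Lemma \ref{lem:non} and Proposition \ref{prop:her}, the space $C(L)$ has the Mazur property. The functions in $C(K)$ vanishing on $L$ form a copy $Y$ of $c_0$, and $C(K)/Y=C(L)$. So it remains to check the assumption of Lemma \ref{lem:ext}(b).

Given an infinite $X\sub\omega$, choose $A\in T$ with $A\sub^*X$. Let $\mu_k$ be the uniform probability on the first $k$ elements of $A\cap X$, and let $p=\{B\in T\colon A\sub^*B\}\in L$. If $B\in p$, then $\mu_k(\widehat B)\to1$. If $B\in T\sm p$, then either $A\cap B$ is finite or $B\ll A$, so $\mu_k(\widehat B)\to0$. Also, $\mu_k(\{n\})\to0$ for each $n$. Thus $\mu_k(U)\to1$ for every clopen neighborhood $U$ of $p$. The sequence $(\mu_k-\delta_p)$ is therefore weak* null, as required.

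\emph{Failure of the Gelfand--Phillips property.} The set $\{\chi_{\{n\}}\colon n\in\omega\}$ is not relatively norm compact. We show that it is limited. Otherwise there are a weak* null sequence $(\mu_k)$ in $M(K)$, a number $\eps>0$, and points $n_k\in\omega$ with $|\mu_k(\{n_k\})|\ge\eps$. Since $\mu_k(\{n\})\to0$ for each $n$, we may assume that the points $n_k$ are distinct. By Rosenthal's lemma (see \cite[Chapter VII]{Di}), after passing to a subsequence we may also assume that
\[|\mu_k|(\{n_j\colon j\ne k\})<\eps/2\quad\text{for every }k.\]
Put $X=\{n_k\colon k\in\omega\}$. By ($\ddagger$) and Lemma \ref{lem:tree}(3), there is $A\in T$ such that $A\sub^*X$ and $|\mu_k|(\widehat A\cap L)=0$ for all $k$. The set $U=\widehat A\sm(A\sm X)$ is clopen. For each of the infinitely many $k$ with $n_k\in A$, we get
\[|\mu_k(U)|=|\mu_k(A\cap X)|\ge\eps/2.\]
This contradicts the fact that $(\mu_k)$ is weak* null.
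\end{proof}

The set $\omega$ is not dense in our space $K$, which suggests the following question.

\begin{question}
Is there in ZFC a compactification $K$ of $\omega$ satisfying Theorem \ref{thm:ck}?
\end{question}

\section{The PIP and ranges of Pettis integrals}

\subsection{Non-separable ranges}

Throughout this subsection, let $I=\omega_1$ and $Y=c_0(I)$. Let $\mathbb B$ be the unit ball of $\ell_\infty(I)^*$ and let $\mathbb B_0=\mathbb B\cap Y^\perp$.

We first recall the example of Fremlin and Talagrand. Equip $\Omega=\wp(I)\times\wp(I)$ with the square $P$ of the measure from Theorem \ref{thm:FT}, and define $g\colon\Omega\to\ell_\infty(I)$ by $g(a,b)=\chi_a-\chi_b$. Then
\[\theta g=0\ \text{ a.e., for every }\theta\in Y^\perp.\tag{5.1}\]
The coordinates $g_i$ are independent and take each of the values $\pm1$ with probability $1/4$. By Bessel's inequality, $m(B)=(\int_Bg_i\,dP)_{i\in I}$ belongs to $Y$ for every measurable $B$. Since $\ell_\infty(I)^*=\ell_1(I)\oplus Y^\perp$, the function $g$ is Pettis integrable, with integral $m$. We have $m(\{g_i=1\})=e_i/4$, so the range of $m$ is non-separable.

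We will lift $g$ to many copies of $\ell_1(\Omega)$ at once. Each single copy will be negligible, and this allows its dual to contain non-measurable functions.

\begin{definition}\label{def:adm}
\emph{An admissible system} consists of the following objects:
\begin{enumerate}
\item a set $\Lambda$ of size at most $2^\frakc$, and a proper $\sigma$-ideal $\mathcal J$ on $\Lambda$ containing all singletons;
\item sets $\Omega_\lambda\sub\Omega$, $\lambda\in\Lambda$, of full measure;
\item a set $\Theta$ with $\mathbb B_0^\Lambda\sub\Theta\sub\mathbb B^\Lambda$ which is closed under arbitrary changes of signs of coordinates.
\end{enumerate}
We require that for every finitely additive probability $\tau$ on $\wp(\Theta)$ the functionals
\[\theta^\tau_\lambda(x)=\int_\Theta\theta_\lambda(x)\,d\tau(\theta)\qquad(x\in\ell_\infty(I))\]
belong to $Y^\perp$ for all $\lambda$ outside some member of $\mathcal J$.
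\end{definition}

Fix an admissible system and put $D=\{(t,\lambda)\colon\lambda\in\Lambda,\ t\in\Omega_\lambda\}$. For a finitely supported $z\colon D\to\mathbb R$ and $\theta\in\Theta$, let
\[\langle\theta,z\rangle=\sum_{(t,\lambda)\in D}z(t,\lambda)\,\theta_\lambda(g(t)),\qquad
\|z\|=\max\Big\{\sup_{\lambda\in\Lambda}\sum_{t\in\Omega_\lambda}|z(t,\lambda)|,\ \sup_{\theta\in\Theta}|\langle\theta,z\rangle|\Big\}.\]
Let $Z$ be the completion, with unit vectors $u_{t,\lambda}$.

Let $q\colon\ell_\infty(I)\to\ell_\infty(I)/Y$ be the quotient map. Since $\Theta$ contains all constant families with values in $\mathbb B_0$, the formula $Su_{t,\lambda}=q(g(t))$ defines an operator $S\colon Z\to\ell_\infty(I)/Y$ of norm at most $1$. Put
\[E=\{(x,z)\in\ell_\infty(I)\oplus_\infty Z\colon qx=Sz\},\qquad f(t,\lambda)=(g(t),u_{t,\lambda})\in E.\]
We identify $Y$ with $Y\times\{0\}\sub E$. The projection onto $Z$ is surjective and has kernel $Y$, so $E/Y$ is isomorphic to $Z$. It follows that $Y\cup f[D]$ is linearly dense in $E$.

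\begin{proposition}\label{prop:lift}
Assume that $\frakc$ is measure-free. Then $E/Y$ has the Mazur property. Moreover, there is a probability measure on $D$ for which the bounded function $f$ is Pettis integrable and its integral has non-separable range.
\end{proposition}

\begin{proof}
Both $\Lambda$ and $\Omega$ have size at most $2^\frakc$, so they are measure-free. The closed span $Z_\lambda$ of $\{u_{t,\lambda}\colon t\in\Omega_\lambda\}$ is isometric to $\ell_1(\Omega_\lambda)$. As $\Theta$ is closed under changes of signs, multiplying the summands $Z_\lambda$ by arbitrary signs is an isometry of $Z$. So the projections $P_A$, $A\sub\Lambda$, have norm at most $1$. By two applications of Lemma \ref{lem:dec}, the space $Z$ has the Mazur property.

Let $\mathcal M$ be the $\sigma$-ideal of those $N\sub D$ whose sections $\{t\colon(t,\lambda)\in N\}$ are contained in $P$-null sets for all $\lambda$ outside some member of $\mathcal J$. For measurable $B\sub\Omega$ put $B'=(B\times\Lambda)\cap D$. Since $\mathcal J$ is proper, $B'\in\mathcal M$ if and only if $P(B)=0$. Hence the formula
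\[P'(B'\triangle N)=P(B)\qquad(N\in\mathcal M)\]
defines a probability measure on the $\sigma$-algebra of all sets of this form.

Let $z^*\in Z^*$. By the definition of the norm, $Z$ embeds isometrically into $c_0(\Lambda;\ell_1(\Omega))\oplus_\infty\ell_\infty(\Theta)$. By the Hahn--Banach theorem,
\[z^*(u_{t,\lambda})=w_\lambda(t)+c_1\theta_\lambda^{\tau_1}(g(t))-c_2\theta_\lambda^{\tau_2}(g(t)),\]
where $(w_\lambda)\in\ell_1(\Lambda;\ell_\infty(\Omega))$, $c_1,c_2\ge0$, and $\tau_1,\tau_2$ are finitely additive probabilities on $\wp(\Theta)$. Only countably many $w_\lambda$ are non-zero. By admissibility and (5.1), it follows that $z^*(u_{t,\lambda})=0$ for $P'$-almost all $(t,\lambda)$.

Every functional on $E$ is the restriction of a pair $(\theta,z^*)\in\ell_\infty(I)^*\times Z^*$. Its composition with $f$ equals $\theta(g(t))$ almost everywhere. Thus $f$ is Pettis integrable, and its integral over $B'\triangle N$ is $m(B)\in Y$.
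\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (1)$\Rightarrow$(2)]
Take $\Lambda=\omega_1$, the ideal $\mathcal J$ of countable sets, $\Omega_\lambda=\Omega$, and $\Theta=\mathbb B_0^\Lambda$. This system is admissible. The space $E$ has the PIP by Proposition \ref{prop:lift} and Lemma \ref{lem:ext}(a), and $f$ is the required function.
\end{proof}

To obtain the Mazur property we enlarge $\Theta$. The new functionals will correct the averages of coordinates at the points where the law of large numbers fails.

\begin{proof}[Proof of Theorem \ref{thm:mazur}]
Let $\mathcal D$ be the family of all countably infinite subsets of $I$, so $|\mathcal D|=\frakc$. Fix an injective enumeration of each $X\in\mathcal D$. For $k\ge1$, let $\mu_{X,k}\in\mathbb B$ be the average of the coordinate functionals at the first $k$ elements of $X$. By the strong law of large numbers, there is a null set $N_X\sub\Omega$ outside which $\mu_{X,k}(g(t))\to0$.

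Let $\Lambda$ be the set of all functions $\lambda\colon\mathcal D\to\omega\cup\{\infty\}$ which take the value $\infty$ only countably many times. Put
\[\Omega_\lambda=\Omega\sm\bigcup\{N_X\colon\lambda(X)=\infty\}.\]
For a finitely additive measure $\rho\colon\wp(\mathcal D)\to[0,1]$, let
\[\Lambda_\rho=\{\lambda\in\Lambda\colon\rho\{X\colon\lambda(X)\le n\}=0\text{ for every }n\in\omega\}.\]

We check that $\Lambda_\rho\neq\emptyset$. Let $C$ be the countable set of points of positive $\rho$-measure. The countable unions of $\rho$-null subsets of $\mathcal D\sm C$ form a $\sigma$-ideal containing all singletons. Every set outside this ideal has positive $\rho$-measure, so there is no uncountable disjoint family of such sets. By our assumption and Ulam's theorem, the ideal is not proper. Thus $\mathcal D\sm C$ has a partition into $\rho$-null sets $\mathcal D_n$, $n\in\omega$. The function equal to $n$ on $\mathcal D_n$ and to $\infty$ on $C$ belongs to $\Lambda_\rho$.

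Let $\mathcal J$ consist of the subsets of $\Lambda$ which are disjoint from some $\Lambda_\rho$. For $\rho=\sum_j2^{-j-1}\rho_j$ we have $\Lambda_\rho\sub\bigcap_j\Lambda_{\rho_j}$, so $\mathcal J$ is a proper $\sigma$-ideal. It contains every singleton, because $\lambda\notin\Lambda_{\delta_X}$ whenever $\lambda(X)<\infty$.

For $X\in\mathcal D$ and $k\ge1$, define $\theta^{X,k}\in\mathbb B^\Lambda$ by
\[\theta^{X,k}_\lambda=\begin{cases}\mu_{X,k}&\text{if }\lambda(X)\le k,\\0&\text{otherwise.}\end{cases}\]
Let $\Theta$ consist of $\mathbb B_0^\Lambda$ and of all families obtained from some $\theta^{X,k}$ by changing signs. For each $\theta\in\Theta'=\Theta\sm\mathbb B_0^\Lambda$, fix a corresponding pair $(X_\theta,k_\theta)$.

We verify that the system is admissible. Given $\tau$, let $\rho$ be the image of the restriction of $\tau$ to $\Theta'$ under the map $\theta\mapsto X_\theta$. Fix $\lambda\in\Lambda_\rho$, $i\in I$ and $n\ge1$. If $\theta\in\mathbb B_0^\Lambda$, then $\theta_\lambda(e_i)=0$. If $\theta\in\Theta'$ and $\lambda(X_\theta)>n$, then either $\theta_\lambda=0$ or $k_\theta>n$, so $|\theta_\lambda(e_i)|\le1/n$. The remaining families $\theta$ form a $\tau$-null set. Hence $|\theta^\tau_\lambda(e_i)|\le1/n$. As $i$ and $n$ were arbitrary, $\theta^\tau_\lambda\in Y^\perp$ for every $\lambda\in\Lambda_\rho$.

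Our assumption implies that $\frakc$ is measure-free, so Proposition \ref{prop:lift} applies. It remains to check the assumption of Lemma \ref{lem:ext}(b). For $X\in\mathcal D$ define
\[x_k^*(x,z)=\mu_{X,k}(x)-\langle\theta^{X,k},z\rangle\qquad((x,z)\in E).\]
These functionals have norm at most $2$. Their restrictions to $Y$ are the probability vectors $\mu_{X,k}$, which tend to $0$ on $Y$. Let $(t,\lambda)\in D$. If $\lambda(X)<\infty$, then $x_k^*(f(t,\lambda))=0$ for all $k\ge\lambda(X)$. If $\lambda(X)=\infty$, then $t\notin N_X$, and so $x_k^*(f(t,\lambda))=\mu_{X,k}(g(t))\to0$. Since $Y\cup f[D]$ is linearly dense in $E$, the sequence $(x_k^*)$ is weak* null.
\end{proof}

\subsection{Compact ranges}

The implication (2)$\Rightarrow$(3) of Theorem \ref{thm:main} is trivial. We now prove the remaining one. In this subsection we assume that $\frakc$ is not measure-free, and we fix $\kappa$ and $\nu$ as in Theorem \ref{thm:rvm}. Elements of a Banach space $E$ are regarded as continuous functions on weak* compact subsets of $E^*$.

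\begin{lemma}\label{lem:countable}
Let $E$ have the PIP, let $L\sub E^*$ be weak* compact, and let $\tau\in P(L)$ have support $L$. Suppose that $a>0$ is rational and $V\sub E$ is such that
\[\tau\{y^*\in L\colon y^*(v)\ge2a\}>0\quad\text{for every }v\in V.\]
Then there is a sequence $(y_j^*)$ in $L$ such that for every $v\in V$ we have $y_j^*(v)\ge a$ for some $j$.
\end{lemma}

\begin{proof}
We first show that there is a family $\mathcal U$ of fewer than $\kappa$ non-empty open subsets of $L$ such that every $v\in V$ satisfies $v\ge a$ on some member of $\mathcal U$.

Suppose not. We choose $v_\alpha\in V$, $\alpha<\kappa$, by recursion. Let $\mathcal U_\alpha$ be the family of all non-empty finite intersections of sets $\{y^*\in L\colon y^*(w)<s\}$, where $s$ is rational and $w$ is a rational linear combination of the vectors $v_\beta$, $\beta<\alpha$. As $|\mathcal U_\alpha|<\kappa$, we can choose $v_\alpha$ so that
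\[U\cap\{v_\alpha<a\}\neq\emptyset\quad\text{for every }U\in\mathcal U_\alpha.\tag{5.2}\]

By Theorem \ref{thm:rvm}(a), there are $z^*\in L$ and $A\sub\kappa$ such that $\nu(A)>0$ and $z^*(v_\alpha)\ge2a$ for $\alpha\in A$. Shrinking $A$, we may assume that $\{v_\alpha\colon\alpha\in A\}$ is bounded. The function $\alpha\mapsto v_\alpha$ is scalarly measurable, because $\nu$ is defined on all sets. By the PIP, there is $u\in E$ such that
\[y^*(u)=\frac1{\nu(A)}\int_Ay^*(v_\alpha)\,d\nu(\alpha)\qquad(y^*\in E^*).\]
In particular, $z^*(u)\ge2a$.

By the Hahn--Banach theorem, $u$ lies in the closed span of the vectors $v_\alpha$. Choose $\alpha_0<\kappa$ and a rational linear combination $w$ of the vectors $v_\beta$, $\beta<\alpha_0$, with $|u-w|<a/4$ on $L$. The set $U_0=\{y^*\in L\colon y^*(w)>3a/2\}$ contains $z^*$, so it belongs to $\mathcal U_{\alpha_0}$. Moreover, $u\ge5a/4$ on its closure.

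By (5.2) and induction on $l$, the set
\[U_0\cap\{v_{\alpha_1}<a\}\cap\dots\cap\{v_{\alpha_l}<a\}\]
is non-empty whenever $\alpha_0\le\alpha_1<\dots<\alpha_l$. By compactness, some $y^*$ in the closure of $U_0$ satisfies $y^*(v_\alpha)\le a$ for all $\alpha\ge\alpha_0$. The ordinals below $\alpha_0$ form a $\nu$-null set, so $y^*(u)\le a$. This contradiction shows that $\mathcal U$ exists.

Each $U\in\mathcal U$ has positive $\tau$-measure. So the sequences missing $U$ form a null set for the Radon product measure on $L^\omega$. By Theorem \ref{thm:rvm}(b), some sequence $(y_j^*)$ meets every member of $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (3)$\Rightarrow$(1)]
Suppose that (1) fails and that $E$ has the PIP. Let $f\colon\Omega\to E$ be Pettis integrable on an arbitrary probability space $(\Omega,\Sigma,P)$, and let $R\colon E^*\to L_1(P)$ be given by $Rx^*=x^*f$. Since $\int_Bf\,dP=R^*\chi_B$, it is enough to show that $R$ is compact.

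Assume that it is not. The image of the unit ball under $R$ is weakly compact. By the Eberlein--\v{S}mulian theorem, after subtracting a fixed functional, we get a bounded sequence $(x_n^*)$ such that the functions $h_n=x_n^*f$ are weakly null in $L_1(P)$ and $\inf_n\|h_n\|_1>0$. As $R$ is weak*-to-weak continuous,
\[y^*f=0\ \text{ a.e., for every weak* cluster point $y^*$ of }(x_n^*).\tag{5.3}\]

The functions $h_n$ are uniformly integrable and $\int h_n\,dP\to0$. Hence there are a rational $a>0$ and a number $\delta>0$ such that the sets $A_n=\{h_n\ge2a\}$ satisfy $P(A_n)\ge\delta$ for all large $n$. By weak compactness in $L_2(P)$ and Mazur's lemma, there are finite convex combinations
\[G_k=\sum_{n\ge k}c_{k,n}\chi_{A_n}\]
converging a.e. to a function $G$ with $\int G\,dP\ge\delta$. The set $\Omega_0$ of points at which $(G_k)$ has a positive limit has positive measure.

Consider the probabilities $\tau_k=\sum_nc_{k,n}\delta_{x_n^*}$ on a ball of $E^*$ containing all the $x_n^*$, endowed with the weak* topology. Let $\tau$ be a weak* cluster point of $(\tau_k)$ and let $L$ be its support. Every point of $L$ is a cluster point of $(x_n^*)$. For $t\in\Omega_0$, the closed set $F_t=\{y^*\colon y^*(f(t))\ge2a\}$ satisfies $\tau_k(F_t)=G_k(t)$. Therefore $\tau(F_t)\ge\lim_kG_k(t)>0$.

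Apply Lemma \ref{lem:countable} to $V=f[\Omega_0]$. We obtain functionals $y_j^*\in L$, $j\in\omega$, such that
\[\Omega_0\sub\bigcup_{j\in\omega}\{t\colon y_j^*(f(t))\ge a\}.\]
By (5.3), the set on the right is null. This contradicts $P(\Omega_0)>0$.
\end{proof}

By Lemma \ref{lem:non}, condition (1) of Theorem \ref{thm:main} holds whenever $\nonN=\frakc$. Together with Solovay's theorem \cite{So}, this gives the following.

\begin{corollary}
The statement that every Pettis integral in a Banach space with the PIP has relatively norm compact range fails under Martin's axiom and under the Continuum Hypothesis. It is consistent with ZFC if and only if the existence of a measurable cardinal is consistent with ZFC. \hfill$\Box$
\end{corollary}

We do not know whether the assumption of Theorem \ref{thm:mazur} can be weakened to the necessary one.

\begin{question}
Assume that $\frakc$ is measure-free. Is there a Banach space with the Mazur property which admits a Pettis integral whose range is not relatively norm compact? Can such a space be of the form $C(K)$?
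\end{question}

\end{document}
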